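# The Gauss–Rényi measure in explicit form, and Gauss measures for all rounding rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find an explicit formula for the invariant density of the random Gauss–Rényi continued fraction, for every value of the probability parameter. For a fair coin it is a Stieltjes transform of Minkowski's question mark measure. We prove that the density has a natural boundary and satisfies no algebraic differential equation. The formula is a case of a general theorem, which gives existence, uniqueness and a series for the invariant density of the continued fraction algorithm attached to any measurable rounding rule, random or deterministic, other than always rounding up. For random continued fractions we then obtain the digit frequencies, the Lévy constant and the Doeblin–Lenstra law. Finally, we show that the determinant built from random cycles is the even factor of the Selberg zeta function of the modular group times an entire function.

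## 1. Introduction

Let $I=(0,1)$, and let
$$T_0x=\{1/x\},\qquad T_1x=\{1/(1-x)\}$$
be the Gauss and Rényi maps. Fix $0<p<1$. Let $m_p$ be the law of an i.i.d. sequence $\omega\in\{0,1\}^{\mathbb N}$ with $m_p(\omega_1=1)=p$, and put $T^n_\omega=T_{\omega_n}\circ\dots\circ T_{\omega_1}$. If $x$ is irrational and $k_n$ is the integer part discarded at step $n$, then
$$x=\omega_1+\cfrac{(-1)^{\omega_1}}{b_1+\cfrac{(-1)^{\omega_2}}{b_2+\cdots}},\qquad b_n=k_n+\omega_{n+1}.\tag{1}$$
The statistics of this expansion are governed by the stationary probability density $h_p$. It is the analogue of Gauss's density $1/((1+x)\log2)$.

### Previous results

Kalle, Kempton and Verbitskiy [KKV] introduced this system. They proved that $h_p$ exists, has bounded variation and is bounded away from zero, and that the skew product is mixing for $m_p\otimes h_p\,dx$. They asked how smooth $h_p$ is, and how it behaves when the Rényi map dominates. Kalle, Matache, Tsujii and Verbitskiy [KMTV] proved that $h_p\in C^\infty[0,1]$.

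Two kinds of description of $h_p$ were available. Bahsoun, Ruziboev and Saussol [BRS] and Taylor-Crush [TC] gave expansions at $p=0$, with coefficients expressed through resolvents of transfer operators. Suzuki and Takahasi [ST] represented $h_p$ as a limit of sums over *random cycles*, the fixed points of $T^n_\omega$. They record that an explicit formula is desired and that no algebraic one is known for any $p\in(0,1)$. They also ask what information random cycles capture. For zeta functions of smooth expanding random maps, a class which excludes this system, see Nakano and Suzuki [NS].

### The formula

For irrational $t=[a_0;a_1,a_2,\dots]>0$, define
$$v_p(t)=p^{a_0}-p^{a_0+a_1}+p^{a_0+a_1+a_2}-\cdots .$$
For rational $r=[a_0;a_1,\dots,a_m]>0$, put $\ell(r)=a_0+\dots+a_m$. Let
$$G_n(x)=\sum_{\ell(r)=n+1}\frac1{x+r}\quad(n\ge0),\qquad G_{-1}=0 .$$

**Theorem 1.** *For every $0<p<1$ we have $h_p=f_p/c_p$, where*
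$$f_p(x)=\int_0^\infty\frac{v_p(t)}{(1+xt)^2}\,dt,\qquad c_p=\int_0^\infty\frac{v_p(t)}{1+t}\,dt.\tag{2}$$
*Equivalently, $f_p=\sum_{n\ge0}p^n(G_n-2G_{n-1})$, uniformly on $[0,1]$. For $p<1/2$ this reads*
$$f_p(x)=(1-2p)\sum_{r\in\mathbb Q_{>0}}\frac{p^{\ell(r)-1}}{x+r}.$$
*For $p=1/2$, with $?$ denoting Minkowski's question mark function,*
$$f_{1/2}(x)=\int_0^1\frac{1-y}{y+x(1-y)}\,d?(y).$$

The next theorem shows that no algebraic, elementary or hypergeometric formula exists.

**Theorem 2.** *Let $0<p<1$.*

*(a) There is $\kappa_p>0$ such that $h_p^{(n)}(0)\sim(-1)^n\kappa_p\,n!\,(n+1)!\,(\log\frac1p)^{-n}$. In particular, $h_p$ is not real analytic at $0$.*

*(b) The function $h_p$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$. It cannot be continued from either side across any point of the cut.*

*(c) The function $h_p$ satisfies no nontrivial algebraic differential equation over $\mathbb C(x)$.*

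### All rounding rules

A *rounding rule* is any Borel function $p:I\to[0,1]$. The corresponding algorithm rounds a number with fractional part $x$ up with probability $p(x)$, and down otherwise. It then inverts the absolute value of the error and repeats. Thus $x$ moves to $T_1x$ with probability $p(x)$, and to $T_0x$ otherwise.

A *stationary density* is a measurable $h:I\to[0,\infty)$, not a.e. zero and not necessarily integrable, such that a.e.
$$h(x)=\sum_{k\ge1}\frac1{(x+k)^2}\Big[\big((1-p)h\big)\Big(\frac1{x+k}\Big)+(ph)\Big(1-\frac1{x+k}\Big)\Big].\tag{3}$$
Let $F(x)=\min\{\frac x{1-x},\frac{1-x}x\}$ be the Farey map.

**Theorem 3.** *Let $p$ be any rounding rule that is not a.e. equal to $1$. Then the series*
$$f_p(x)=\sum_{n\ge0}\ \sum_{F^ny=x}\frac{p(y)\,p(Fy)\cdots p(F^{n-1}y)}{(1+y)\,(F^n)'(y)},\tag{4}$$
*in which the derivative keeps its sign, converges absolutely a.e., and $0\le f_p(x)\le1/x$. The stationary densities are exactly the positive multiples of $f_p$. Moreover,*
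$$\int_0^1\big((1-p)\log|T_0'|+p\log|T_1'|\big)f_p\,dx=\frac{\pi^2}6.\tag{5}$$
*If $p\le\rho<1$ on some interval $(0,\eta)$, then $f_p\le\max\{1/\eta,\,1/(1-\rho)\}$.*

No regularity or expansion hypothesis is made on $p$. For constant $p$, the functions (2) and (4) agree.

The rule $p=1_{[\alpha,1)}$ gives Nakada's $\alpha$-continued fraction map [Na], read modulo $1$. For these maps, Kraaikamp, Schmidt and Steiner [KSS] constructed natural extensions and proved the counterpart of (5). Dajani, Kraaikamp and Sanderson [DKS] obtained the natural extensions by inducing the natural extension of the Farey map. Tiozzo [Ti] proved that the entropy $\mathcal H(\alpha)$ is Hölder continuous with every exponent below $1/2$. Theorem 3 gives more.

**Corollary.** *For each $\eta>0$ there is $C_\eta$ such that, for $\eta\le\alpha<\alpha'\le1$,*
$$|\mathcal H(\alpha)-\mathcal H(\alpha')|\le C_\eta\,(\alpha'-\alpha)\log\frac2{\alpha'-\alpha}.$$

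### Metric theory

Let $p\in(0,1)$ be constant again. Let $r_n/q_n$ be the reduced fraction obtained by truncating (1) just before the term containing $b_n$. Put $\theta_n=q_n^2|x-r_n/q_n|$.

**Theorem 4.** *The following hold for $m_p\otimes\mathrm{Leb}$-almost every $(\omega,x)$.*

*(a) For $j\ge2$, the frequency of the event $b_n\ge j$ is*
$$\frac1{c_p}\Big((1-p)\int_{j-1}^jf_p+p\int_{j-2}^{j-1}f_p\Big).$$

*(b) The sequence $(\theta_n)$ has a limiting distribution, with density*
$$\theta\longmapsto\frac1{c_p}\int_{\max\{0,\,1/\theta-1\}}^{1/\theta}(1-v_p(y))\,dy\qquad(\theta>0).$$

*(c) We have $\frac1n\log q_n\to\pi^2/(12c_p)$. For $p=1/2$ this limit is*
$$\frac{\pi^2}{12\log2}\cdot\dim_H(d?),$$
*the classical Lévy constant times the Hausdorff dimension of Minkowski's measure.*

*In addition, as $p\to1$ we have $c_p=\frac12\log\frac1{1-p}+O(1)$, and $h_p(x)\log\frac1{1-p}\to1/x$ for every $x\in(0,1]$.*

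### Random cycles

Put $\Phi_s(\Lambda)=|\Lambda|^{-s}/(1-\Lambda^{-1})$. For $\operatorname{Re}s>1$, define the annealed determinant of the random cycles by
$$\Delta_p(s)=\exp\Big(-\sum_{n\ge1}\frac1n\int\sum_{T^n_\omega x=x,\ x\notin\mathbb Q}\Phi_s\big((T^n_\omega)'x\big)\,dm_p(\omega)\Big).$$
The condition $x\notin\mathbb Q$ omits only the neutral fixed point $0$. We compare $\Delta_p$ with the Fredholm determinants of Mayer's operators
$$\mathcal M_{z,s}g(x)=\sum_{a\ge1}\frac{z^a}{(a+x)^{2s}}\,g\Big(\frac1{a+x}\Big),$$
acting on the disc algebra of $|x-1|<3/2$.

**Theorem 5.** *For $0<p<1$,*
$$\Delta_p(s)=\det(1-\mathcal M_{1,s})\,\det(1+\mathcal M_{p,s}),$$
*and the second factor is entire. Hence $\Delta_p$ is meromorphic on $\mathbb C$. In the region $\operatorname{Re}s>0$, $s\ne1/2$, it vanishes*

- *at $s=1$,*
- *whenever $s(1-s)$ is the eigenvalue of an even Maass cusp form for $\mathrm{SL}_2(\mathbb Z)$,*
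- *whenever $\zeta(2s)=0$.*

*If $p\le1/2$, it has no other zeros in this region.*

The results rest on one observation. Slow the algorithm down so that it subtracts one unit at a time, and identify $x$ with $1/x$. The randomness then disappears, and what remains is the Farey map. So every rounding rule defines a two-state Markov chain over the same deterministic system, and such a chain can be solved.

## 2. Proof of Theorem 3

Identities in this section hold almost everywhere. For a function $g$ on $I$ and **all** $x>0$, put
$$Ag(x)=\frac1{(1+x)^2}\,g\Big(\frac x{1+x}\Big),\qquad Bg(x)=\frac1{(1+x)^2}\,g\Big(\frac1{1+x}\Big),$$
$$P=A+B,\qquad Kg=A(pg)-B(pg),\qquad W=B+K.$$
On $I$, the operator $P$ is the transfer operator of $F$, and $Kg=P(\sigma pg)$ with $\sigma=\operatorname{sgn}F'$. Equation (3) reads
$$h(x)=\sum_{j\ge0}Wh(x+j).\tag{6}$$

Let $u(x)=1/x$ and $e(x)=1/(1+x)$, so that (4) is $\sum_{n\ge0}K^ne$. For $g$ on $(0,\infty)$, let $Jg(x)=x^{-2}g(1/x)$. Direct substitution gives
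$$\begin{gathered}Bu=e,\qquad Au=u-e=Je,\\ JB=A,\qquad JK=-K,\qquad BJg(x)=g(x+1).\end{gathered}\tag{7}$$

The Farey map is conservative and ergodic, with invariant density $u$ [It]. We use the following standard consequence.

**(F)** *If $0\le g<\infty$ and $Pg\le g$ on $I$, then $g$ is a constant multiple of $u$.*

Indeed, $\sum_nP^n(g-Pg)\le g<\infty$, so conservativity forces $Pg=g$. A conservative ergodic map has at most one absolutely continuous $\sigma$-finite invariant measure, up to a scalar [Aa, Chapter 1].

**Step 1: convergence.** Let $\pi_n=\prod_{j<n}p\circ F^j$. The absolute values of the terms of level $n$ in (4) sum to $P^n(\pi_ne)$. For each $k$,
$$\sum_{n\ge0}\int_I(1-\pi_k)\,P^n(\pi_ne)=\sum_{n\ge0}\int_I(\pi_n-\pi_{n+k})\,e\le k\log2 .$$
So (4) converges absolutely a.e. on $\{\pi_k<1\}$. Almost every orbit visits $\{p<1\}$, so these sets exhaust $I$ up to a null set.

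**Step 2: bounds.** If $0\le g\le u$, then by (7)
$$0=e-Bu\le e+Kg\le e+Au=u.$$
The partial sums of (4) are the iterates of $0$ under $g\mapsto e+Kg$. Hence $f=f_p$ satisfies
$$f=e+Kf,\qquad0\le f\le u\quad\text{on }I.\tag{8}$$
In particular $f\neq0$.

Suppose that $p\le\rho$ on $(0,\eta)$, and let $M=\max\{1/\eta,1/(1-\rho)\}$. If $0\le g\le\min\{u,M\}$, then $e+Kg\le1+\rho M\le M$ on $(0,\eta)$, and $e+Kg\le u\le M$ elsewhere. So $f\le M$.

**Step 3: stationarity.** Extend $f$ to $(0,\infty)$ by the formula $f=e+Kf$. By (7),
$$f+Jf=u.$$
Thus $0\le f\le u$ on all of $(0,\infty)$. Applying $B$ to the last identity gives
$$f(x+1)=e(x)-Bf(x).\tag{9}$$
Therefore $f(x)-f(x+1)=Kf(x)+Bf(x)=Wf(x)$. Sum this over $x,x+1,x+2,\dots$. Since $f(x+j)\to0$, we obtain (6).

**Step 4: uniqueness.** First, (8) has only one solution. If $d$ is the absolute value of the difference of two solutions, then $d\le u$ and
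$$d\le P(pd)\le Pd.$$
By (F) applied to $u-d$, the function $d$ is a multiple of $u$. Then $Pd=d$, so $P((1-p)d)=0$. As $p$ is not a.e. $1$, this gives $d=0$.

Now let $h$ be any stationary density. Extend it to $(0,\infty)$ by (6). The extension is finite a.e. and satisfies $h(x)=h(x+1)+Wh(x)$. With $H=h+Jh$, this says, by (7), that
$$h=BH+Kh .$$
Applying $1+J$ gives $H=PH$. By (F), $H=cu$ on $I$, and $c>0$ since $h\ne0$. So $h/c$ solves (8), and $h=cf$.

**Step 5: the identity (5).** Multiply the equation in (8) by $\log x$ and integrate over $(\delta,1)$. Since $\sigma(x)\log F(x)=\log\frac x{1-x}$, we get
$$\int_\delta^1f\log x\,dx-\int_{\delta/(1+\delta)}^{1/(1+\delta)}pf\log\frac x{1-x}\,dx=\int_\delta^1\frac{\log x}{1+x}\,dx .$$
Because $f\le1/x$, replacing the range of the second integral by $(\delta,1)$ changes it by $O(\delta\log\frac1\delta)$. Monotone convergence as $\delta\to0$ gives
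$$\int_0^1\big((1-p)\log x+p\log(1-x)\big)f\,dx=\int_0^1\frac{\log x}{1+x}\,dx=-\frac{\pi^2}{12}.$$
Multiplying by $-2$ gives (5). ∎

**Proof of the Corollary.** Write $f_\alpha$ and $K_\alpha$ for the objects attached to $1_{[\alpha,1)}$. By Rokhlin's formula (see [Ti]) and (5),
$$\mathcal H(\alpha)=\frac{\pi^2}{6\|f_\alpha\|_1}.$$
It therefore suffices to prove the stated bound for $\|d\|_1$, where $d=f_\alpha-f_{\alpha'}$. That bound also makes $\|f_\alpha\|_1$ continuous, hence bounded below on $[\eta,1]$.

By (8), $d=K_\alpha d+g$, where $g=P(\sigma1_{[\alpha,\alpha')}f_{\alpha'})$. We have $\|g\|_1\le(\alpha'-\alpha)/\eta$ and $\|g\|_\infty\le2/\eta$.

Let $E_n=\{x:\ F^jx\ge\eta\text{ for }0\le j<n\}$. Then $\|K_\alpha^n\varphi\|_1\le\int_{E_n}|\varphi|$ for every $\varphi\in L^1$. For $x=[0;a_1,a_2,\dots]$ we have $F^{a_1+\dots+a_j}x=T_0^jx$. By induction, the first $\lfloor\eta n\rfloor$ partial quotients of a point of $E_n$ are at most $1/\eta$. Bounded distortion for $T_0$ then gives $\mathrm{Leb}(E_n)\le C\vartheta^n$, with $C$ and $\vartheta<1$ depending only on $\eta$. Consequently $d=\sum_nK_\alpha^ng$ in $L^1$, and
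$$\|d\|_1\le\frac2\eta\sum_{n\ge0}\min\{\alpha'-\alpha,\,C\vartheta^n\}=O_\eta\Big((\alpha'-\alpha)\log\frac2{\alpha'-\alpha}\Big).\qquad∎$$

## 3. Proof of Theorem 1

From now on $p\in(0,1)$ is constant, and $v=v_p$. The definition of $v$ gives
$$0<v(t)\le p^{\lfloor t\rfloor},\qquad v(t+1)=p\,v(t),\qquad v(1/t)=1-v(t).\tag{10}$$

Let $f$ be the integral in (2). Then $0\le f\le u$. The substitutions $s=1+t$ and $s=1/(1+t)$ give, respectively,
$$pAf(x)=\int_0^\infty\frac{p\,v(t)\,dt}{(1+x+xt)^2}=\int_1^\infty\frac{v(s)\,ds}{(1+xs)^2},$$
$$pBf(x)=\int_0^\infty\frac{p\,v(t)\,dt}{(1+x+t)^2}=\int_0^1\frac{1-v(s)}{(1+xs)^2}\,ds .$$
Since $\int_0^1(1+xs)^{-2}ds=e(x)$, subtraction gives $Kf=f-e$. So $f$ solves (8). By Step 4 it equals the series (4), and it is stationary. Integrating over $x\in I$ gives the formula for $c_p$.

For the series, use the partial fraction identity
$$(A-B)\frac1{x+r}=\frac1{x+\frac r{1+r}}+\frac1{x+1+\frac1r}-\frac2{x+1}.$$
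As $r$ runs over the $2^n$ rationals with $\ell(r)=n+1$, the numbers $\frac r{1+r}$ and $1+\frac1r$ run once over those with $\ell=n+2$. Thus $(A-B)G_n=G_{n+1}-2^{n+1}G_0$. Since $e=G_0$, induction gives
$$K^ne=p^n(G_n-2G_{n-1}).$$
We have $P^ne\le u$, and hence $P^{n+1}e\le e+AP^ne$. So $P^ne\le n+1$ and $|K^ne|\le(n+1)p^n$, which proves uniform convergence. If $p<1/2$, the series can be rearranged as stated, because $G_n\le(n+1)2^n$ on $[0,1]$.

Finally, recall that $?([0;a_1,a_2,\dots])=2\sum_{j\ge1}(-1)^{j+1}2^{-(a_1+\dots+a_j)}$. Hence $v_{1/2}(t)={?}(1/(1+t))$. By Fubini's theorem,
$$f_{1/2}(x)=\int_0^1\int_0^{(1-y)/y}\frac{dt}{(1+xt)^2}\,d?(y)=\int_0^1\frac{1-y}{y+x(1-y)}\,d?(y).\qquad∎$$

Up to a change of variable, $f_{1/2}$ is the dyadic period function, which Alkauskas [Al] introduced to study the moments of $?$.

## 4. Proof of Theorem 2

Write $f=f_p$.

**(a)** Let $\lambda=\log(1/p)$. By (10), $v(t)=\exp(-\lambda t)\psi(t)$, where $\psi$ is bounded, positive and $1$-periodic. Let $\bar\psi>0$ be its mean. Differentiating (2) gives
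$$f^{(n)}(0)=(-1)^n(n+1)!\int_0^\infty t^n\exp(-\lambda t)\,\psi(t)\,dt .$$
The function $\psi-\bar\psi$ has a bounded primitive, and $t^n\exp(-\lambda t)$ is unimodal. Integration by parts and Stirling's formula show that the integral equals
$$\bar\psi\,n!\,\lambda^{-n-1}+O\big(\max_tt^n\exp(-\lambda t)\big)=\bar\psi\,n!\,\lambda^{-n-1}\big(1+O(n^{-1/2})\big).$$

**(b)** Substituting $t=1/y$ in (2) and using (10), we get
$$f(z)=\int_0^\infty\frac{1-v(y)}{(z+y)^2}\,dy=\frac1z+S'(z),\qquad S(z)=\int_0^\infty\frac{v(y)}{z+y}\,dy.\tag{11}$$
This is holomorphic off $(-\infty,0]$.

Suppose that $f$ continues from the upper half-plane across an interval of the negative axis. The lower half-plane is symmetric. Then $S$ continues as well. The function $y\mapsto-\frac1\pi\operatorname{Im}S(-y+i\varepsilon)$ is the Poisson integral of $v$, so it converges to $v$ in $L^1$ as $\varepsilon\downarrow0$. Hence $v$ agrees a.e. with a real analytic function on some open interval.

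That interval contains the closure of a cylinder $\{[a_0;a_1,\dots,a_j,t]:t>1\}$. On this cylinder,
$$v([a_0;a_1,\dots,a_j,t])=\text{const}+(-1)^{j+1}p^{a_0+\dots+a_j}\,v(t).$$
So for large $t$, $v(t)$ agrees a.e. with a convergent power series in $1/t$. Since $v$ decays exponentially, the series is zero. This contradicts $v>0$.

**(c)** We adapt the Hölder–Ostrowski argument for the Gamma function; see [HS] for its general form.

Let $\mathbb K\supset\mathbb C(z)$ be the field of germs of meromorphic functions at $\infty$, and let $\tau g(z)=g(z+1)$. Laurent expansion shows that the only $\tau$-fixed elements of $\mathbb K$ are the constants.

Eliminate $Bf$ between (9) and $f=e+pAf-pBf$. This gives
$$\tau f=p^{-1}f+\beta,\qquad\beta(z)=-\frac{1-p}{p(1+z)}-\frac1{(1+z)^2}f\Big(\frac z{1+z}\Big).$$
Since $f$ is holomorphic at $1$, we have $\beta\in\mathbb K$.

Suppose (c) fails. By analytic continuation, there is a nonzero $Q\in\mathbb K[X_0,\dots,X_N]$ with $Q(f,f',\dots,f^{(N)})=0$ for all large real $z$. Among such relations, choose one whose leading monomial is least in the degree-lexicographic order, and make it monic. Let $d\ge1$ be its degree.

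Let $\Sigma$ be the ring endomorphism that acts as $\tau$ on coefficients and sends $X_i$ to $p^{-1}X_i+\beta^{(i)}$. Then $\Sigma Q$ is also a relation. The leading monomials cancel in $\Sigma Q-p^{-d}Q$, so minimality gives
$$\Sigma Q=p^{-d}Q.$$
Comparing terms of degree $d$ shows that their coefficients are $\tau$-fixed, and hence constant.

A suitable partial derivative of $Q$ of order $d-1$ therefore has the form
$$L=\sum_i\gamma_iX_i+g,$$
where $g\in\mathbb K$ and the $\gamma_i\in\mathbb C$ are not all zero. Since $\partial_{X_i}\Sigma=p^{-1}\Sigma\,\partial_{X_i}$, we have $\Sigma L=p^{-1}L$. So the function $Y=\sum_i\gamma_if^{(i)}+g$ satisfies $Y(x+1)=p^{-1}Y(x)$ for large real $x$.

By (11), $Y$ grows at most polynomially as $x\to+\infty$. Hence $Y=0$. Thus $f$ solves a nontrivial linear differential equation with constant coefficients, whose right side is holomorphic for large $|z|$. It follows that $f$ continues from the upper half-plane across the far part of the negative axis. This contradicts (b). ∎

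## 5. Proof of Theorem 4

We use the ergodicity of $m_p\otimes h_p\,dx$ for the skew product [KKV]. Write $f=f_p$ and $c=c_p$.

**(a)** The $k$-th term of (3), with $h=f$, is $Wf(x+k-1)=f(x+k-1)-f(x+k)$. So the stationary probability that $k_1\ge j$ is $c^{-1}\int_{j-1}^jf$. Since $\omega_2$ is independent of $k_1$, the claim follows from Birkhoff's theorem.

**(b)** The inverse branches of $T_0$ and $T_1$ have the matrices
$$\begin{pmatrix}0&1\\1&k\end{pmatrix},\qquad\begin{pmatrix}1&k-1\\1&k\end{pmatrix}.$$
The product of the first $n$ matrices along the orbit sends $x_n=T^n_\omega x$ to $x$, and sends $\infty$ to $r_n/q_n$. Write its bottom row as $(q_n,\,q_ny_n)$. Its determinant is $\pm1$, so
$$\theta_n=\frac1{x_n+y_n},\qquad|(T^n_\omega)'x|=\frac{q_n^2}{\theta_n^2}.\tag{12}$$
Also $y_1=k_1$ and $y_n=\psi_{\omega_n,k_n}(y_{n-1})$, where
$$\psi_{0,k}(y)=k+\frac1y,\qquad\psi_{1,k}(y)=k-\frac1{1+y}.$$

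Put $w=1-v$, and define on $I\times(0,\infty)$
$$d\nu=\frac{w(y)\,dx\,dy}{c\,(x+y)^2}.$$
By (11), this is a probability measure with first marginal $h_p\,dx$. We claim that it is stationary for the chain $(x_n,y_n)$.

Each branch applies the same Möbius map to $x$ and to $-y$, so it preserves $dx\,dy/(x+y)^2$. Each branch is also onto in the $x$ variable. So it suffices to check, for $y=m+s$ with $m\ge0$ an integer and $s\in I$ irrational, that
$$w(y)=(1-p)\sum_{k=1}^mw\Big(\frac1{y-k}\Big)+p\,w\Big(\frac s{1-s}\Big).$$
By (10), the first term on the right is $(1-p^m)v(s)$. The second is $p\,v(1/s-1)=1-v(s)$. Their sum is $1-p^mv(s)=w(y)$, which proves the claim.

In the coordinate $\log y$, every $\psi_{i,k}$ is $1$-Lipschitz. The map $\psi_{1,2}$ has derivative $y/((1+y)(1+2y))\le1/3$ in this coordinate. Almost surely $(\omega_n,k_n)=(1,2)$ infinitely often. So over a typical $(\omega,x)$, any two orbits satisfy $y_n/y_n'\to1$.

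Let $g$ be continuous with compact support in $[0,1]\times(0,\infty)$. Its Birkhoff limit exists $m_p\otimes\nu$-a.e. By the preceding paragraph, for a.e. $(\omega,x)$ the limit exists for every initial $y$ and does not depend on it. It is therefore an invariant function of $(\omega,x)$, and by ergodicity it equals $\int g\,d\nu$.

Taking a countable dense family of such $g$, we see that $(x_n,y_n)$ is almost surely equidistributed with respect to $\nu$. The change of variables $(x,y)\mapsto(\theta,y)$, with $\theta=1/(x+y)$, gives (b).

**(c)** Since $w(y)\le p^{1/y-1}$, the density in (b) is at most $c^{-1}p^{\theta-1}$. So $\log\theta\in L^1(\nu)$, and $\frac1n\log\theta_n\to0$ along $\nu$-typical orbits. The same holds along our orbit, because $y_n/y_n'\to1$. Now (12), Birkhoff's theorem and (5) give $\frac1n\log q_n\to\pi^2/(12c)$.

For $p=1/2$, Theorem 1 gives $c=\int_0^1\log(1/y)\,d?(y)$. The measure $d?$ is the average of its images under $y\mapsto y/(1+y)$ and $y\mapsto1/(1+y)$. Hence
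$$c=\frac c2+\int_0^1\log(1+y)\,d?(y).$$
Kinney's formula [Ki] states that $\dim_H(d?)=\log2\big/\big(2\int_0^1\log(1+y)\,d?(y)\big)$. So $\dim_H(d?)=(\log2)/c_{1/2}$, as required.

**The limit $p\to1$.** For $s=1/(1+t)$, (10) gives $v(s)=1-p\,v(t)$ and $v(1-s)=1-p\,v(1/t)$. So $v(s)+v(1-s)=2-p$, and $\int_0^1v=1-p/2$. Therefore
$$c_p=\sum_{k\ge0}p^k\int_0^1\frac{v(s)\,ds}{1+k+s}=\Big(1-\frac p2\Big)\sum_{k\ge0}\frac{p^k}{k+1}+O(1)=\frac12\log\frac1{1-p}+O(1).$$

Let $v_*$ be a weak-* limit point of $v_p$ in $L^\infty(0,\infty)$ as $p\to1$. By (10), it is $1$-periodic and satisfies $v_*\circ T_0=1-v_*$ on $I$. Since $T_0^2$ is ergodic, $v_*=1/2$. Thus (2) gives $f_p(x)\to1/(2x)$ for each $x>0$. Dividing by $c_p$ completes the proof. ∎

## 6. Proof of Theorem 5

We use the following known facts.

**(M1)** For $0<z\le1$ and $\operatorname{Re}s>1/2$, the operator $\mathcal M_{z,s}$ is nuclear of order zero, and
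$$\operatorname{tr}\mathcal M_{z,s}^n=\sum_{T_0^nx=x}z^{a_1+\dots+a_n}\,\Phi_s\big((T_0^n)'x\big),\qquad x=[0;\overline{a_1,\dots,a_n}].$$
For $z<1$, the defining series converges for every $s$ and gives an entire family of such operators, so $\det(1+\mathcal M_{z,s})$ is entire. See [Ma]; the factors $z^a$ do not affect the proofs, and the two-variable family is studied in [BI].

**(M2)** The functions $\det(1\mp\mathcal M_{1,s})$ continue meromorphically to $\mathbb C$. Their product is the Selberg zeta function of the modular group [Ma].

**(M3)** In $\operatorname{Re}s>0$, $s\neq1/2$, the function $\det(1-\mathcal M_{1,s})$ is holomorphic, and its zeros are exactly the points listed in Theorem 5 [LZ, Chapter IV].

**The slow chain.** Define a weighted directed graph on the positive irrationals as follows. For irrational $x\in I$, put $x^*=x/(1-x)$ and draw the arrows
$$x\xrightarrow{\ p\ }x^*,\qquad x\xrightarrow{\ 1-p\ }1/x^*,\qquad1/x\xrightarrow{\ 1\ }1/x^*=1/x-1 .$$
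Modulo $1$ we have $x^*\equiv T_1x$ and $1/x^*\equiv T_0x$. So the first return to $I$ is the Gauss–Rényi chain.

A *loop* of length $m\ge1$ is a path $\xi_0\to\dots\to\xi_m=\xi_0$. Its weight $\mathrm{wt}$ is the product of the weights of its arrows. Its multiplier $\Lambda$ is the product of the derivatives of the corresponding Möbius maps. Let $n\ge1$ be the number of indices $0\le j<m$ with $\xi_j\in I$.

Loops with $\xi_0\in I$ and a given $n$ correspond bijectively to pairs $(\omega_1\dots\omega_n,\,x)$ with $T^n_\omega x=x$ and $x$ irrational. The weight is the probability of the word, and $\Lambda=(T_\omega^n)'x$. Therefore
$$-\log\Delta_p(s)=\sum_{\text{loops with }\xi_0\in I}\frac{\mathrm{wt}\cdot\Phi_s(\Lambda)}n=\sum_{\text{all loops}}\frac{\mathrm{wt}\cdot\Phi_s(\Lambda)}m.\tag{13}$$
For the second equality, write $\frac1m=\frac1{mn}\sum_{j<m}1_I(\xi_j)$, and rotate the loop by $j$ places in the $j$-th term. Absolute convergence is checked below.

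**Folding.** The map $\xi\mapsto\min\{\xi,1/\xi\}$ sends each of the three arrows above to $x\to Fx$. So a loop of length $m$ lies over an irrational fixed point $x$ of $F^m$. By the chain rule, $\Lambda=(F^m)'x$.

The weights of the arrows from the fibre $(x,1/x)$ to the fibre $(Fx,1/Fx)$ form the matrix
$$\begin{pmatrix}p&1-p\\0&1\end{pmatrix}\ \text{ if }x<\tfrac12,\qquad\begin{pmatrix}1-p&p\\1&0\end{pmatrix}\ \text{ if }x>\tfrac12 .$$
These matrices are stochastic, with determinant $p\,\sigma(x)$. The total weight of the loops of length $m$ over $x$ is the trace of their product along the orbit. A stochastic $2\times2$ matrix has trace $1+\det$. So this total weight is $1+p^m\operatorname{sgn}(F^m)'x$, and (13) equals
$$\sum_{m\ge1}\frac1m\sum_{F^mx=x,\ x\notin\mathbb Q}\big(1+p^m\operatorname{sgn}(F^m)'x\big)\,\Phi_s\big((F^m)'x\big).$$

**Passing to the Gauss map.** Every irrational periodic orbit of $F$ visits $(\frac12,1)$. Consider the pairs $(m,x)$ with $F^mx=x$, with $F^{m-1}x>\frac12$, and with exactly $n$ visits to $(\frac12,1)$ in these $m$ steps. They correspond bijectively to the fixed points $[0;\overline{a_1,\dots,a_n}]$ of $T_0^n$. Here $m=a_1+\dots+a_n$, and $(F^m)'x=(T_0^n)'x$ has sign $(-1)^n$. The rotation argument of (13), followed by (M1), gives
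$$\begin{aligned}-\log\Delta_p(s)&=\sum_{n\ge1}\frac1n\sum_{T_0^nx=x}\big(1+(-1)^np^{a_1+\dots+a_n}\big)\,\Phi_s\big((T_0^n)'x\big)\\&=\sum_{n\ge1}\frac1n\Big(\operatorname{tr}\mathcal M_{1,s}^n+\operatorname{tr}(-\mathcal M_{p,s})^n\Big).\end{aligned}$$

For $\operatorname{Re}s>1$ these series converge absolutely. Indeed, $\sum_{T_0^nx=x}|(T_0^n)'x|^{-1}$ is bounded in $n$ by bounded distortion, and the multipliers grow uniformly exponentially. All loop weights are nonnegative, so running the computation first with $|\Phi_s|$ justifies every rearrangement. This proves the factorization. The continuation and the listed zeros follow from (M1)–(M3).

**No other zeros.** Let $p\le1/2$ and $\operatorname{Re}s>0$. If $\det(1+\mathcal M_{p,s})=0$, then $\mathcal M_{p,s}g=-g$ for some holomorphic $g\ne0$. The number $M=\max_{[0,1]}|g|$ is positive, and
$$M\le M\sum_{a\ge1}p^aa^{-2\operatorname{Re}s}<M,$$
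a contradiction. ∎
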